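\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\indre}{int}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ch}{ch}

\title{A direct approach to the top obstruction\\ to independent vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of B\"okstedt, Dupont, and Svane on the index of $r$ vector fields with finitely many singularities on a closed manifold of dimension $d>2r$. For oriented manifolds of even dimension and $r=4,5,6$, the index is given by the Euler characteristic and the signature modulo $16$. For spin manifolds, it is independent of the vector fields when $r\leq 6$, and when $r=7$ and $d$ is even. In place of Adams spectral sequence computations, we use surgery and a comparison of frames that differ only in their last vector. The argument also covers $r=8$ for spin manifolds of even dimension.
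\end{abstract}

\section{Introduction}
Let $M$ be a closed connected oriented smooth manifold of dimension $d$. An \emph{$r$-field} is an $r$-tuple $s=(s_1,\dots,s_r)$ of continuous tangent vector fields that are linearly independent at each point. Deciding whether $M$ carries an $r$-field is an old problem, surveyed in \cite{thomas}. This paper is about the last obstruction to its solution.

Suppose that $s$ is an $r$-field with finite singularities, meaning that it is defined outside a finite subset of $M$. Enclose this subset in the interior of a disk $D$ and put $M_0=M-\indre D$. After orthonormalization, an oriented trivialization of $TM_{\mid D}$ turns $s_{\mid\partial D}$ into a map to the Stiefel manifold $V_{d,r}$ of orthonormal $r$-frames in $\R^d$.

\begin{defi}
We call $\ind(s)=[s_{\mid\partial D}]\in\pi_{d-1}(V_{d,r})$ the index of $s$.
\end{defi}

The index is the sum of the corresponding classes at the individual singularities, and it vanishes exactly when $s_{\mid M_0}$ extends over $M$. We say that it is an invariant of $M$ if it does not depend on $s$. For $r=1$, it is the Euler characteristic $\chi(M)$ by Hopf's theorem. For $r=2,3$, Atiyah and Dupont \cite{AD} expressed it through $\chi(M)$, the signature $\sigma(M)$, and the real semi-characteristic. Results on $4$-fields under spin or connectivity assumptions were obtained by Randall \cite{randall} and Ng \cite{ng}, among others.

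B\"okstedt, Dupont, and Svane \cite{BDS} treated up to six vector fields on oriented manifolds of even dimension and up to seven on spin manifolds. They construct a homomorphism $\theta^r$ from $\pi_{d-1}(V_{d,r})$ to a homotopy group of a Thom spectrum $MT(d,r)$ which sends the index to an invariant of $M$. The work lies in showing that $\theta^r$ is injective and in identifying the invariant. This takes a series of Adams spectral sequence computations, a periodicity theorem, the $KR$-theoretic results of \cite{AD}, Paechter's tables \cite{paechter}, and the cohomology of $BSpin(d)$. The proof given here needs none of these.

Our starting point, in Section \ref{comparison}, is that the last vector of an $r$-field has no influence on the index. For a spin manifold, we show in Section \ref{spin} that surgery makes the other vectors unique up to homotopy. For an oriented manifold, we compare the last vector with its negative. This shows in Section \ref{oriented} that the indices form a group with at most eight elements of finite order. A manifold glued from two pieces of complex projective space then shows that the signature distinguishes them.

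Several ingredients have earlier sources. The description of sections of sphere bundles by stable cohomotopy is classical, see \cite{crabb} and \cite[Section 3]{KW}. Such methods were applied to vector fields by Crabb and Steer \cite{CS} and, in terms of bordism, by Koschorke \cite{koschorke}. Proposition \ref{last}(i) is a geometric counterpart of the split injectivity of $\theta^1$ in \cite[Section 2.4]{BDS}. From \cite{BDS} we also take the reduction of $r=5,6$ to $r=4$, and the idea of finishing with a counting argument based on the signature theorem of Mayer and Frank. We include a proof of the case of that theorem which we need.

The result is the following. Apart from the case $r=8$, it is \cite[Theorem 1.2]{BDS}.

\begin{thm}\label{main}
Let $s$ be an $r$-field with finite singularities on $M$, where $r<\frac d2$.
\begin{itemize}
\item[(i)] For $d$ even and $r=4,5,6$, the index is an invariant of $M$, namely
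\begin{equation*}
\ind(s)=\begin{cases}
\chi(M)\in\Z & \text{if } d\equiv 2 \bmod 4,\\
\chi(M)\oplus\frac12(\chi(M)+\sigma(M))\in\Z\oplus\Z/8 & \text{if } d\equiv 0 \bmod 4.
\end{cases}
\end{equation*}
That is, these formulas define an injective homomorphism to $\Z$, respectively $\Z\oplus\Z/8$, from the subgroup of $\pi_{d-1}(V_{d,r})$ generated by the indices of all pairs $(M,s)$.
\item[(ii)] For $M$ spin, the index is an invariant of $M$ when $r\leq 6$, and also when $d$ is even and $r=7$ or $8$.
\end{itemize}
\end{thm}

Part (i) is proved as Theorem \ref{orthm} and part (ii) as Theorem \ref{spinthm}.

\section{Comparison of vector fields}\label{comparison}
We study how the index reacts to three operations: forgetting the last vector in Section \ref{forget}, changing it in Section \ref{change}, and modifying the manifold in Section \ref{cut}.

Throughout, $2r<d$, and fields are taken to be orthonormal when convenient. An $r$-field is then a section of a bundle whose fiber $V_{d,r}$ is $(d-r-1)$-connected. We use obstruction theory as in \cite{steenrod}. Reduced stable homotopy and cohomotopy are denoted by $\pi^s_*(-)$ and $\pi_s^*(-)$. The stable stems we need are
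\begin{equation*}
\pi_1^s=\Z/2,\qquad \pi_2^s=\Z/2,\qquad \pi_3^s=\Z/24,\qquad \pi_4^s=\pi_5^s=0.
\end{equation*}
Their elements of order two are $\eta$, $\eta^2$, and $\eta^3$, where $\eta$ is the Hopf map \cite{toda}.

\subsection{Forgetting the last vector}\label{forget}
Consider the fibration $S^{d-r}\xrightarrow{i}V_{d,r}\xrightarrow{p}V_{d,r-1}$. Since $2r<d$, the group $\pi_{d-1}(S^{d-r})$ is stable, so there is an exact sequence
\begin{equation}\label{seq}
\pi^s_{r-1}\xrightarrow{i_*}\pi_{d-1}(V_{d,r})\xrightarrow{p_*}\pi_{d-1}(V_{d,r-1}).
\end{equation}
Clearly $p_*\ind(s)=\ind(s_1,\dots,s_{r-1})$. The vanishing of $\pi_4^s$ and $\pi_5^s$ gives:

\begin{lem}\label{reduce}
For $r=5,6$, the map $\pi_{d-1}(V_{d,r})\to\pi_{d-1}(V_{d,4})$ is injective and takes $\ind(s)$ to $\ind(s_1,\dots,s_4)$.
\end{lem}

\subsection{Changing the last vector}\label{change}
The next proposition is the main tool in both the spin case and the oriented case.

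\begin{prop}\label{last}
Let $1\leq j<\frac d2$, let $E\subseteq TM_0$ be the orthogonal complement of a $(j-1)$-field on $M_0$, and let $v,w$ be sections of the sphere bundle $S(E)$.
\begin{itemize}
\item[(i)] The sections $v$ and $w$ are homotopic over $\partial D$.
\item[(ii)] If $\pi_j^s(M)=0$, they are homotopic over $M_0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $F\subseteq E$ be the complement of $v$, of rank $d-j$. Stereographic projection identifies $S(E)$ with the fiberwise one-point compactification $S^F$ and $v$ with the section at infinity. Embed $M$ in $\R^{n+d}$ with normal bundle $N$, where $n$ is large. Over $M_0$, the bundle $N\oplus F\oplus\R^j\cong N\oplus TM$ is trivial, and hence so is $N\oplus F$. Fix a trivialization and let $m=n+d-j$ be the rank.

Let $X$ be $M_0$ or $\partial D$. A section $u$ of $S^F$ over $X$ gives maps
\begin{equation*}
S^{N_x}\to S^{N_x}\wedge S^{F_x}=S^m,\qquad y\mapsto y\wedge u(x),
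\end{equation*}
which assemble to a map $\hat u:\Th(N_{\mid X})\to S^m$ on the Thom space. Note that $\hat v$ is constant. Based maps $\Th(N_{\mid X})\to S^m$ are the sections of a bundle over $X$ with fiber $\Omega^nS^m$, and $u\mapsto\hat u$ is given on fibers by the suspension map $S^{d-j}\to\Omega^nS^m$. By Freudenthal's theorem, this map is $(2(d-j)-1)$-connected, hence $d$-connected. As $X$ has the homotopy type of a complex of dimension less than $d$, we get a bijection on homotopy classes of sections. Since $n$ is large, it follows that $w$ is homotopic to $v$ over $X$ if and only if $\hat w$ vanishes in $\pi_s^m(\Th(N_{\mid X}))$.

For (i), consider the cofibration sequence
\begin{equation*}
\Th(N_{\mid M_0})\to\Th(N)\xrightarrow{q}S^{n+d}.
\end{equation*}
The Pontryagin--Thom collapse $S^{n+d}\to\Th(N)$ followed by $q$ has degree $\pm1$. Thus $q^*$ is injective on stable cohomotopy, and by exactness the class $\hat w\in\pi_s^m(\Th(N_{\mid M_0}))$ extends to $\Th(N)$. Its restriction to $\Th(N_{\mid\partial D})$ therefore comes from $\pi_s^m(\Th(N_{\mid D}))=\pi_s^m(S^n)$, which is zero because $m>n$.

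For (ii), we use Atiyah duality \cite{atiyah}, which says that $\Sigma^{-n-d}\Th(N_{\mid M_0})$ is Spanier--Whitehead dual to $M_0/\partial M_0\simeq M$. It gives $\pi_s^m(\Th(N_{\mid M_0}))\cong\pi_j^s(M)=0$.
\end{proof}

\subsection{Cutting and pasting}\label{cut}
By the connectivity of $V_{d,r}$, an $r$-field given on the boundary of a cell of dimension at most $d-r$ extends over the cell. Over a $d$-cell it extends radially, with one singularity. Now $D^{k+1}\times S^{d-k-1}$ is built from its boundary by attaching a $(k+1)$-cell and a $d$-cell. Hence:

\begin{lem}\label{handle}
For $0\leq k<d-r$, every $r$-field given along the boundary of $D^{k+1}\times S^{d-k-1}$ extends over the interior with one singularity.
\end{lem}

It follows that surgery preserves differences of indices.

\begin{lem}\label{surgery}
Let $M'$ be obtained from $M$ by surgery on $S^k\times D^{d-k}\subseteq M$, where $0<k<d-r$. If $s,s'$ are $r$-fields with finite singularities on $M$, then there are such fields $t,t'$ on $M'$ with
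\begin{equation*}
\ind(t)-\ind(t')=\ind(s)-\ind(s').
\end{equation*}
\end{lem}

\begin{proof}
Move the singularities off $S^k\times D^{d-k}$ by an isotopy. Since $V_{d,r}$ is $k$-connected, $s$ and $s'$ are homotopic over $S^k\times D^{d-k}$, so we may assume that they agree there. Use the same extension over $D^{k+1}\times S^{d-k-1}$ for both. This adds the same element to both indices.
\end{proof}

\section{The spin case}\label{spin}
We first simplify $M$ by surgery and then deform one field into the other, one vector at a time.

\begin{thm}\label{spinthm}
Let $M$ be spin. Suppose that $r\leq 6$, or that $d$ is even and $r\leq 8$. Then any two $r$-fields $s,s'$ with finite singularities on $M$ have the same index.
\end{thm}

\begin{proof}
By Lemma \ref{reduce}, we may assume that either $r\leq 4$, or $d$ is even and $r\leq 8$.

Recall the effect of surgery below the middle dimension \cite{milnor}. For $0<k<r$, an element of $\pi_k(M)$ is represented by an embedded sphere, whose normal bundle is trivial if the element maps to zero in $\pi_k(BSpin)$. Surgery on this sphere divides $\pi_k(M)$ by the normal, $\pi_1$-invariant subgroup generated by the element and leaves the lower homotopy groups unchanged. The result is again spin, provided that the framing is suitably chosen when $k=1$. For $k\leq 7$, the only non-zero group $\pi_k(BSpin)$ is $\pi_4(BSpin)=\Z$. We treat $k=1,\dots,r-1$ in turn, noting that $\pi_k(M)$ is finitely generated when its turn comes. By Lemma \ref{surgery}, we may thus assume that
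\begin{equation*}
\pi_k(M)=0 \text{ for } k<r,\ k\neq 4,\qquad \pi_4(M) \text{ is torsion free if } r>4.
\end{equation*}
Then also $\pi_j^s(M)=0$ for $j<r$, $j\neq4$. Indeed, if $j\leq 3$, then $M$ is $j$-connected. If $5\leq j\leq 7$, then $M$ is $3$-connected, so $\pi_j(M)\to\pi_j^s(M)$ is onto by Freudenthal's theorem.

We now deform $s'$ over $M_0$ until its first $r-1$ vectors are those of $s$. Suppose that the first $j-1$ vectors agree, where $j<r$, and let $E$ be their complement. By the homotopy lifting property, it suffices to show that $s_j$ and $s_j'$ are homotopic sections of $S(E)$. For $j\neq4$, this is Proposition \ref{last}(ii).

Let $j=4$, so that $r\geq5$ and $d$ is even. The fiber of $S(E)$ is $S^{d-4}$. For any coefficient group, $H^k(M_0)\cong\widetilde H_{d-k}(M)$ vanishes when $k>d-4$. Hence the only obstruction to a homotopy is the primary difference
\begin{equation*}
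\delta\in H^{d-4}(M_0;\Z)\cong H_4(M;\Z)\cong\pi_4(M).
\end{equation*}
Let $e\in H^{d-4}(S(E);\Z)$ be the Euler class of the vertical tangent bundle. It takes the value $2$ on the fiber, because $d-4$ is even. Once the two sections are made to agree on the $(d-5)$-skeleton, their images of a $(d-4)$-cell differ by a multiple of the fiber class, and these multiples form a cocycle representing $\delta$. Therefore
\begin{equation*}
s_4^*e-(s_4')^*e=\pm2\delta.
\end{equation*}
The classes on the left are the Euler classes of the complements of $s_4$ and $s_4'$ in $E$. They vanish, since these bundles have the sections $s_5$ and $s_5'$. As $\pi_4(M)$ is torsion free, $\delta=0$.

Thus we may assume that $s$ and $s'$ differ only in their last vector. By Proposition \ref{last}(i) with $j=r$, they are homotopic over $\partial D$.
\end{proof}

\section{The oriented case}\label{oriented}
In this section, $d\geq10$ is even. In view of Lemma \ref{reduce}, we concentrate on $r=4$. Section \ref{group} bounds the number of indices of finite order, and Section \ref{signature} contains two facts about the signature. These are combined in Section \ref{ident}.

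Keeping only the first vector of a frame defines
\begin{equation*}
\deg:\pi_{d-1}(V_{d,4})\to\pi_{d-1}(S^{d-1})=\Z,
\end{equation*}
and $\deg\ind(s)=\chi(M)$ by Hopf's theorem. Let $K$ be the kernel of $\deg$. By \eqref{seq} for $r=2,3,4$, it is finite, and
\begin{equation}\label{four}
|K/i_*\pi_3^s|\leq|\pi_1^s|\cdot|\pi_2^s|=4.
\end{equation}

\subsection{The group of indices}\label{group}
Let $A\subseteq\pi_{d-1}(V_{d,4})\oplus\Z/16$ be the set of pairs $(\ind(s),\sigma(M))$, where $M$ ranges over the closed connected oriented $d$-manifolds and $s$ over the $4$-fields with finite singularities on $M$. As usual, $\sigma=0$ when $d\equiv2\bmod4$.

\begin{lem}\label{subgroup}
The set $A$ is a subgroup.
\end{lem}

\begin{proof}
Given $(M,s)$ and $(M',s')$, deform each field so that it consists of the first four coordinate fields on an oriented coordinate disk. Form $M\#M'$ using these disks. The field along the boundary of the neck $D^1\times S^{d-1}$ is then always the same. Extend it by Lemma \ref{handle}, once and for all, with a singularity of index $c$. The resulting field on $M\#M'$ has index $\ind(s)+\ind(s')+c$. Hence $B=A+(c,0)$ is closed under addition. Comparing Euler characteristics gives $\deg c=-2$.

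The torus shows that $(c,0)\in B$. The manifold $S^2\times S^{d-2}$ is parallelizable off a point, being a hypersurface in $\R^{d+1}$, and it gives an element of $B$ of degree $4-2=2$. For any $x\in B$, we can therefore choose $y\in B$ and $k\geq0$ such that $2x+ky$ has degree zero. This element has finite order $l$, and
\begin{equation*}
-x=(2l-1)x+lky\in B.
\end{equation*}
So $B$ is a group containing $(c,0)$, and $A=B$.
\end{proof}

In particular, the indices form a subgroup $I\subseteq\pi_{d-1}(V_{d,4})$.

\begin{prop}\label{torsion}
The group $I\cap K$ has order at most $8$. It is zero when $d\equiv2\bmod4$.
\end{prop}

\begin{proof}
Suppose that $\ind(s)\in i_*\pi_3^s$. Then $(s_1,s_2,s_3)$ is null-homotopic on $\partial D$, and after a homotopy of $s$ we may assume that it is constant there. Now $s_4$ restricts to a map $\partial D\to S^{d-4}$, whose class $x\in\pi_3^s$ satisfies $i_*x=\ind(s)$. By Proposition \ref{last}(i), applied to $s_4$ and $-s_4$, this map is homotopic to its composition with the antipodal map. The latter has degree $-1$, so $x=-x$. We conclude that
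\begin{equation}\label{two}
I\cap i_*\pi_3^s\subseteq\{0,i_*\eta^3\}.
\end{equation}
Together with \eqref{four}, this proves the first claim.

For the second, put $n=d-4\equiv2\bmod4$. By \eqref{two}, it is enough to show that $K=i_*\pi_3^s$ and $i_*\eta^3=0$. The standard inclusion of $P=\R P^{n+3}/\R P^{n-1}$ in $V_{d,4}$ is $2n$-connected \cite{james}. Since $n\geq6$, it gives $\pi_{d-1}(V_{d,4})\cong\pi^s_{n+3}(P)$, and $i$ corresponds to the inclusion of the bottom cell. The odd-dimensional cells of $P$ have cellular boundary zero. Thus the $(n+1)$-skeleton and the quotient by it are wedges of spheres, and $P$ is stably the cofiber of a map
\begin{equation*}
f=\begin{pmatrix}\eta&\varepsilon\eta^2\\ 2&\eta\end{pmatrix}:S^{n+1}\vee S^{n+2}\to S^n\vee S^{n+1},\qquad\varepsilon\in\{0,1\}.
\end{equation*}
The diagonal entries are detected by $\Sq^2$, as $\binom n2$ and $\binom{n+1}2$ are odd.

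An element of $K$ has finite order, so its image in $\pi^s_{n+2}(S^{n+1}\vee S^{n+2})=\pi_1^s\oplus\Z$ is $0$ or $(\eta,0)$. The second is impossible, since $f_*(\eta,0)=(\eta^2,0)\neq0$. Hence $K$ is the image of $\pi^s_{n+3}(S^n\vee S^{n+1})=\pi_3^s\oplus\pi_2^s$. The elements
\begin{equation*}
f_*(0,\eta)=(\varepsilon\eta^3,\eta^2),\qquad f_*(\eta^2,0)=(\eta^3,0)
\end{equation*}
of this group map to zero in $K$. The first gives $K=i_*\pi_3^s$ and the second gives $i_*\eta^3=0$.
\end{proof}

\subsection{The signature}\label{signature}
Let $d\equiv0\bmod4$. The first fact is a case of the theorem of Mayer and Frank, see \cite{mayer} and \cite[Corollary 6.6]{AD}. We recall how it follows from the index theorem by Mayer's method.

\begin{lem}\label{sixteen}
If $M$ has a $4$-field without singularities, then $16$ divides $\sigma(M)$.
\end{lem}

\begin{proof}
Write $TM=F\oplus\R^4$. The complex spinor bundle $\Delta(TM)$ and the half-spinor bundles $\Delta^\pm(F)$ exist locally with the same sign ambiguity, so the products $\Delta(TM)\otimes\Delta^\pm(F)$ exist globally. Let $a^\pm$ be the indices of their Dirac operators, with respect to the grading of $\Delta(TM)$. One of the ranks $d$ and $d-4$ is $0$ and the other is $4$ modulo $8$. Thus one tensor factor is real and the other is quaternionic. The kernels and cokernels are then quaternionic, so $a^+$ and $a^-$ are even.

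By the index theorem \cite{AS}, $a^\pm=\hat A(M)\ch(\Delta^\pm(F))[M]$. In terms of the formal roots $x_1,\dots,x_{(d-4)/2}$ of $F$, this gives
\begin{equation*}
a^+-a^-=\pm\Big(\prod_k x_k\Big)[M]=0,\qquad
a^++a^-=\Big(\prod_k\frac{x_k}{\tanh(x_k/2)}\Big)[M]=\frac{\sigma(M)}4.
\end{equation*}
The first number vanishes because the product has degree $d-4$. The last equality is the signature theorem, in which each of the two zero roots of $TM$ contributes a factor $2$. Hence $\sigma(M)=8a^+$.
\end{proof}

With singularities allowed, the signature can be much smaller.

\begin{lem}\label{example}
Some closed connected oriented $d$-manifold of signature $2$ has a $4$-field with finite singularities.
\end{lem}

\begin{proof}
Let $W$ be the complement of an open tubular neighborhood of $\C P^1$ in $\C P^{d/2}$. It is homotopy equivalent to $\C P^{d/2-2}$, which has dimension $d-4$, so it carries a $4$-field $t$. The signature is additive under gluing along boundaries (Novikov, see \cite[Section 7]{AS}), and the neighborhood has no homology in the middle dimension. Hence $\sigma(W)=1$.

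The boundary $\partial W$ is the sphere bundle of an oriented vector bundle $E\to S^2$ of rank $d-2$. Let $\rho$ be a reflection of $S^2$ and $b$ a fixed point. Since $\pi_1(SO(d-2))=\Z/2$, the oriented bundles $\rho^*E$ and $E$ are isomorphic. So $\rho$ is covered by an isometric bundle map preserving the orientation of the fibers. As $SO(d-2)$ is connected, we may take this map to be $\rho\times\mathrm{id}$ in a trivialization near $b$. It restricts to an orientation reversing diffeomorphism $\varphi$ of $\partial W$. Then $M=W\cup_\varphi W$ is oriented compatibly with both copies of $W$, and $\sigma(M)=2$.

Along $\partial W$, the two copies of $t$ give the $4$-fields $t$ and $\Phi^{-1}\circ t\circ\varphi$, where $\Phi=d\varphi\oplus(-1)$ on $T\partial W\oplus\R$. On the fiber $S\subseteq\partial W$ over $b$, the map $\varphi$ is the identity, and
\begin{equation*}
\Phi=\mathrm{id}\oplus d\rho_b\oplus(-1)\quad\text{on}\quad TS\oplus T_bS^2\oplus\R.
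\end{equation*}
Here $d\rho_b\oplus(-1)$ is a constant element of $SO(3)$. A path from it to the identity gives a homotopy between the two fields over $S$.

Insert a collar $\partial W\times[0,1]$ between the two copies of $W$, and use the homotopy to define the field along $S\times[0,1]$. Since $\partial W$ is obtained from $S$ by attaching cells of dimensions $2$ and $d-1$, the rest of the collar consists of a $3$-cell and a $d$-cell. As in Section \ref{cut}, the field extends over these with one singularity.
\end{proof}

\subsection{Identification of the index}\label{ident}

\begin{thm}\label{orthm}
Let $d$ be even and $r=4,5,6$. The formulas in Theorem \ref{main}(i) define an injective homomorphism on the subgroup of $\pi_{d-1}(V_{d,r})$ generated by the indices.
\end{thm}

\begin{proof}
By Lemma \ref{reduce}, we may take $r=4$, and then the subgroup is $I$. For $d\equiv2\bmod4$, Proposition \ref{torsion} says that $\deg:I\to\Z$ is injective, as required.

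Let $d\equiv0\bmod4$. If $\ind(s)=0$, then $M$ has a $4$-field without singularities, and $\sigma(M)\equiv0\bmod16$ by Lemma \ref{sixteen}. The group $A$ is therefore the graph of a homomorphism $I\to\Z/16$. Since $\chi(M)\equiv\sigma(M)\bmod2$, we obtain a homomorphism
\begin{equation*}
\psi:I\to\Z\oplus\Z/8,\qquad\psi(\ind(s))=\Big(\chi(M),\tfrac12(\chi(M)+\sigma(M))\Big).
\end{equation*}
The sphere, which is parallelizable off a point, gives the value $(2,1)$. The manifold of Lemma \ref{example} has even Euler characteristic, say $2l$, and gives $(2l,l+1)$. So $(0,1)$ lies in the image, and $\psi$ maps $I\cap K$ onto $0\oplus\Z/8$. By Proposition \ref{torsion}, it does so bijectively. The kernel of $\psi$ is contained in $I\cap K$ and hence is zero.
\end{proof}

\begin{rem}
In particular, let $d$ be even and $r=4,5,6$, and suppose that $M$ has an $r$-field with finite singularities. Then it has one without singularities if and only if $\chi(M)=0$ and $16$ divides $\sigma(M)$.
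\end{rem}

\end{document}
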